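# Similarity constraints for the lattice equation Q4: derivation from the symmetry of the elliptic Schlesinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross-ratio equations and the similarity constraint that define the discrete power function on a hexagonal lattice are known to come from the symmetry of the Garnier system in two variables. We extend this result to every equation of type Q in the Adler–Bobenko–Suris list, including Q4, and to every lattice $\mathbb Z^n$, $n\ge2$. We find a constraint for these equations and show that the constrained system has a $(2n+2)$-parameter general solution. The system is equivalent to a lattice of Schlesinger transformations, which for Q4 are those of the elliptic Schlesinger system with $n+1$ poles. We also obtain a Q4 analogue of the discrete power function.

## 1. Introduction

Several discrete models of conformal mappings are solutions of integrable lattice equations [9]. The discrete power function is one of them. It satisfies
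$$Q(f_l,f_{l+e_i},f_{l+e_j},f_{l+e_i+e_j};\alpha_i,\alpha_j)=0\qquad(l\in\mathbb Z^n,\ i\ne j),\tag{1.1}$$
with the cross-ratio polynomial $Q(a,b,c,d;\alpha,\beta)=\alpha(a-c)(b-d)-\beta(a-b)(c-d)$, together with the similarity constraint
$$\kappa f_l=\sum_{i=1}^n(l_i-\theta_i)\frac{(f_{l+e_i}-f_l)(f_l-f_{l-e_i})}{f_{l+e_i}-f_{l-e_i}}.\tag{1.2}$$
The case $n=2$ gives square grid circle patterns [5] and is related to the Painlevé VI equation [18]. The case $n=3$ gives hexagonal patterns [6, 7]. Isomonodromic structures for general $n$ were studied in [8, 19].

Joshi, Kajiwara, Masuda and Nakazono [12] derived (1.1) and (1.2) for $n=3$ from the discrete symmetry of the Garnier system in two variables. Nakazono [15] recently obtained solutions of five further lattice equations, among them $\mathrm{Q1}_{\delta=1}$, from Painlevé and Garnier systems.

The cross-ratio equation is $\mathrm{Q1}_{\delta=0}$, the most degenerate equation of type Q in the classification of Adler, Bobenko and Suris [2, 3]. The whole list can be written as
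$$Q=s(\alpha)(ab+cd)-s(\beta)(ac+bd)-s(\alpha-\beta)(ad+bc)+\sigma P,\tag{1.3}$$
where $\sigma=s(\alpha)s(\beta)s(\alpha-\beta)$. The following table gives $s$ and $P$, an associated biquadratic polynomial $h_\alpha(x,y)$, and the set $\Lambda$ of poles of $h_\alpha$ in $\alpha$.

| | $s(\alpha)$ | $P$ | $s(\alpha)\,h_\alpha(x,y)$ | $\Lambda$ |
|---|---|---|---|---|
| $\mathrm{Q1}_\delta$ | $\alpha$ | $\delta$ | $(x-y)^2-\delta\alpha^2$ | $\{0\}$ |
| Q2 | $\alpha$ | $a+b+c+d-\alpha^2+\alpha\beta-\beta^2$ | $(x-y)^2-2\alpha^2(x+y)+\alpha^4$ | $\{0\}$ |
| $\mathrm{Q3}_\delta$ | $\sin\alpha$ | $\delta$ | $x^2+y^2-2xy\cos\alpha-\delta\sin^2\alpha$ | $\pi\mathbb Z$ |
| Q4 | $\operatorname{sn}\alpha$ | $1+k^2abcd$ | $x^2+y^2-2xy\operatorname{sn}'\alpha-(1+k^2x^2y^2)\operatorname{sn}^2\alpha$ | $2K\mathbb Z+\sqrt{-1}K'\mathbb Z$ |

Here $k^2\ne0,1$. We assume throughout that $n\ge2$ and that $\alpha_i,\ \alpha_i-\alpha_j\notin\Lambda$ for $i\ne j$.

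The other equations are degenerations of Adler's equation Q4 [1]. Nijhoff [16] suggested that Q4 might have similarity reductions governed by isomonodromic problems on a torus. From the other side, Korotkin [13] asked for the integrable chains associated with the elliptic Schlesinger transformations of [14]. Earlier work in this area includes master symmetries [20, 22], continuously invariant solutions [23], reductions to discrete Painlevé equations [10], and isomonodromic difference equations on a torus [17]. We know of no counterpart of (1.2) for Q4 in the literature.

Our aim is to find this counterpart and to extend the result of [12] to it. Put
$$R_\alpha(u;x,y)=\frac{h_\alpha(u,x)}{x-y}-\frac12\,\partial_xh_\alpha(u,x),\tag{1.4}$$
$$\rho_i(l)=(\theta_i-l_i)\,R_{\alpha_i}(f_l;f_{l+e_i},f_{l-e_i}),\qquad J_l=\sum_{i=1}^n\rho_i(l).\tag{1.5}$$
Call $l$ even or odd according to the parity of $l_1+\dots+l_n$. Fix $\mu\in\mathbb C$, and set $\mu_l=\mu$ for even $l$ and $\mu_l=1-\mu$ for odd $l$. The constraint is
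$$J_l=p_{l'}\,h_{\alpha_i}(f_l,f_{l'})-\frac{\mu_{l'}}2\,\frac{\partial h_{\alpha_i}(f_l,f_{l'})}{\partial f_{l'}}\qquad\text{for all }l,\ i\text{ and }l'=l\pm e_i.\tag{1.6}$$
The auxiliary function $p$ can be eliminated by comparing two edges that end at $l'$. A particularly simple special case is
$$J_l=0\qquad\text{for all odd }l.\tag{1.7}$$

The main result, Theorem 3.1, states that (1.1) and (1.6) are birationally equivalent to a lattice of Schlesinger transformations, for every equation in the table and every $n$. Theorem 3.2 does the same for (1.7). For the cross-ratio equation, (1.6) integrates to (1.2), and the case $n=3$ recovers [12]. For Q4 a different form is unavoidable, since no constraint of the shape (1.2) can hold at all vertices (Proposition 3.3).

The plan is as follows. Section 2 constructs the discrete symmetry of the Schlesinger system. Section 3 derives the lattice equations and constraints from it, proves the converse, and treats the power functions. Section 4 contains concluding remarks. The identities for $Q$ that we use are proved in Appendix A.

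## 2. Discrete symmetry of the Schlesinger system

We identify a polynomial $S(v)$ of degree at most two with the Möbius vector field $S(v)\partial_v$, and write $[F,G]=FG'-F'G$. Define a linear operator $r_\alpha$ on these polynomials by
$$r_\alpha\big((v-y)^2\big)=h_\alpha(v,y).$$
Then $r_{-\alpha}=-r_\alpha$, $r_\alpha=\alpha^{-1}\mathrm{id}+O(\alpha)$, and
$$r_\alpha(v-y)=-\tfrac12\partial_yh_\alpha(v,y),\qquad r_\alpha\Big(\frac{(v-x)(v-y)}{x-y}\Big)=R_\alpha(v;x,y).$$
In particular, $R_\alpha$ is antisymmetric in $x$ and $y$. For Q4, $r_\alpha$ is the elliptic classical $r$-matrix; compare the relation between Q4 and the Landau–Lifshitz equation in [4].

### 2.1. Basic identities

A solution $f:\mathbb Z^n\to\mathbb C$ of (1.1) is called *regular* if
$$h_{\alpha_i}(f_l,f_{l+e_i})\ne0,\qquad f_{l+e_i}\ne f_{l-e_i}\qquad\text{for all }l,i.$$
To such a solution and a function $p$ we attach the polynomials
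$$S_0^l=p_l(v-f_l)^2+\mu_l(v-f_l),\qquad S_i^l=(\theta_i-l_i)\frac{(v-f_{l+e_i})(v-f_{l-e_i})}{f_{l+e_i}-f_{l-e_i}}.\tag{2.1}$$
Thus $\rho_i(l)=(r_{\alpha_i}S_i^l)(f_l)$. The constraint (1.6) says that
$$E_{l,l'}:=J_l-(r_{\alpha_i}S_0^{l'})(f_l)=0\qquad(l'=l\pm e_i).$$

Subscripts on $Q$ denote partial derivatives. The derivatives with respect to the two parameters are written $Q_\alpha$ and $Q_\beta$.

**Lemma 2.1.** *Let $f$ be a regular solution of (1.1). Let $a,b,c,d$ be its values on an elementary square, with $b$ and $c$ adjacent to $a$ in the directions $i$ and $j$. Then $Q_aQ_bQ_cQ_d\ne0$, and the following hold.*

(i) *If $l'=l\pm e_j$ and $m\neq j$, then $\rho_m(l')=(r_{\alpha_m-\alpha_j}S_m^l)(f_{l'})$.*

(ii) *Writing $\rho_m(z)$ for the value of $\rho_m$ at the corner $z$, we have*
$$\sum_{z=a,b,c,d}Q_z\,\rho_m(z)+\delta_{mi}Q_\alpha+\delta_{mj}Q_\beta=0.$$

(iii) *For any $p,\mu$ and $S=p(v-a)^2+\mu(v-a)$,*
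$$Q_b\,(r_{\alpha_i}S)(b)+Q_c\,(r_{\alpha_j}S)(c)+\mu(Q_\alpha+Q_\beta)=0.$$

*Moreover, $r_\alpha$ satisfies the classical Yang–Baxter equation*
$$[r_\alpha S,r_\beta\tilde S]=r_\alpha[S,r_{\beta-\alpha}\tilde S]+r_\beta[r_{\alpha-\beta}S,\tilde S].\tag{2.2}$$

Identity (ii) is the known master symmetry [20, 22]. Appendix A proves all the statements in the present normalization.

### 2.2. The Schlesinger system

Put $\alpha_0=0$. Given polynomials $S_0,\dots,S_n$ of degree at most two, consider the Riccati equation
$$\frac{\partial v}{\partial\lambda}=A(v),\qquad A=\sum_{i=0}^nA^{(i)},\qquad A^{(i)}=r_{\lambda-\alpha_i}S_i.\tag{2.3}$$
It is the projective form of a $2\times2$ linear system, with a simple pole of residue $S_i$ at $\lambda=\alpha_i$.

For Q4, the formulas $\operatorname{sn}(\lambda+2K)=-\operatorname{sn}\lambda$ and $\operatorname{sn}(\lambda+\sqrt{-1}K')=1/(k\operatorname{sn}\lambda)$ show that (2.3) is invariant under the twists
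$$(\lambda,v)\mapsto(\lambda+2K,-v),\qquad(\lambda,v)\mapsto\big(\lambda+\sqrt{-1}K',1/(kv)\big).\tag{2.4}$$
Conversely, every Riccati equation with this invariance and with only simple poles on $\bigcup_i(\alpha_i+\Lambda)$ has the form (2.3). Indeed, after subtracting the terms $A^{(i)}$ we are left with an entire, doubly periodic vector field. It is constant in $\lambda$ and invariant under $v\mapsto-v$ and $v\mapsto1/(kv)$, so it vanishes.

Thus, up to a scaling of $\lambda$ and a constant conjugation, (2.3) is the general Fuchsian system on a torus considered in [14, 21].

Write $\partial_j=\partial/\partial\alpha_j$ for $1\le j\le n$, and consider the deformation equation
$$\partial_jv=-A^{(j)}(v).\tag{2.5}$$
It is compatible with (2.3) if and only if
$$\sum_{i=0}^nr_{\lambda-\alpha_i}\partial_jS_i+[A,A^{(j)}]=0.$$
By (2.2) and comparison of residues, this is equivalent to
$$\partial_jS_i=[r_{\alpha_i-\alpha_j}S_j,S_i]\quad(i\ne j),\qquad\partial_jS_j=\sum_{i\ne j}[S_j,r_{\alpha_j-\alpha_i}S_i],\tag{2.6}$$
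where $0\le i\le n$. For Q4 this is Takasaki's elliptic Schlesinger system at fixed modulus [21]. For $\mathrm{Q1}_0$ it is the classical Schlesinger system.

We parametrize the residues by $z=(f,p,x_1,y_1,\dots,x_n,y_n)\in\mathbb C^{2n+2}$:
$$S_0=p(v-f)^2+\mu(v-f),\qquad S_i=\theta_i\frac{(v-x_i)(v-y_i)}{x_i-y_i}.\tag{2.7}$$
When all $\theta_i\neq0$, these are birational coordinates on the space of equations (2.3) with exponent differences $\mu,\theta_1,\dots,\theta_n$. For instance, $x_i$ is the root of $S_i$ at which $S_i'=\theta_i$.

### 2.3. Schlesinger transformations

Let $A_l$ be the vector field (2.3) with residues (2.1). On an edge $(l,l')$ in the direction $i$, define a Möbius map $G_{l,l'}:v\mapsto v'$ by
$$Q(f_l,f_{l'},v,v';\alpha_i,\lambda)=0.\tag{2.8}$$
This is the usual Lax matrix of a consistent quad-equation [9, 16]. By (A.2), its determinant is
$$s(\alpha_i)s(\lambda)s(\alpha_i-\lambda)\,h_{\alpha_i}(f_l,f_{l'}).$$
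So it is holomorphic and invertible outside $\Lambda\cup(\alpha_i+\Lambda)$, and the determinant has simple zeros at $0$ and $\alpha_i$.

For Q4, substitution in (1.3) shows that (2.8) is preserved when (2.4) acts on $v$ and $v'$ simultaneously. Consequently, if $G_{l,l'}$ carries one equation (2.3) to another, it preserves the projective monodromy and is an elementary Schlesinger transformation in the sense of [14]. The next proposition shows that this happens exactly under the constraint.

**Proposition 2.2.** *Let $f$ be a regular solution of (1.1), and let $p$ be arbitrary. Then $G_{l,l'}$ transforms $\partial_\lambda v=A_l(v)$ into $\partial_\lambda v'=A_{l'}(v')$ if and only if $E_{l,l'}=E_{l',l}=0$.*

*Proof.* Write $f=f_l$ and $f'=f_{l'}$. The first condition is the identical vanishing, on (2.8), of
$$Z=Q_vA_l(v)+Q_{v'}A_{l'}(v')+Q_\lambda.$$

Regard $\lambda$ as the parameter of one more lattice direction, and $v,v'$ as the values above $f,f'$. By Lemma 2.1(i), the value of $\rho_m$ at $v$ is $-A_l^{(m)}(v)$, and likewise at $v'$. Lemma 2.1(ii) on the square (2.8) therefore gives, for $1\le m\le n$,
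$$Q_vA_l^{(m)}(v)+Q_{v'}A_{l'}^{(m)}(v')=Q_f\,\rho_m(l)+Q_{f'}\,\rho_m(l')+\delta_{mi}Q_\alpha.\tag{2.9}$$
Lemma 2.1(iii) at the corners $f$ and $f'$ gives
$$Q_vA_l^{(0)}(v)=-Q_{f'}(r_{\alpha_i}S_0^l)(f')-\mu_l(Q_\alpha+Q_\lambda),$$
$$Q_{v'}A_{l'}^{(0)}(v')=-Q_f(r_{\alpha_i}S_0^{l'})(f)-\mu_{l'}(Q_\alpha+Q_\lambda).$$
Adding all these relations, we obtain
$$Z=Q_fE_{l,l'}+Q_{f'}E_{l',l}+(1-\mu_l-\mu_{l'})(Q_\alpha+Q_\lambda).\tag{2.10}$$

The last term vanishes. By (A.1) and (A.2),
$$Q_f/Q_{f'}=h_{\alpha_i-\lambda}(f',v)/h_\lambda(f,v).$$
This ratio vanishes at $\lambda=0$ and has a pole at $\lambda=\alpha_i$. Since $E_{l,l'}$ and $E_{l',l}$ do not depend on $\lambda$, the assertion follows. ∎

Only the values at $l$, $l'$ and their neighbours enter this proof. We can therefore use it to define transformations of the coordinates (2.7).

Let $T_i$ change the exponents to
$$\theta_j'=\theta_j-\delta_{ij},\qquad\mu'=1-\mu,$$
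and send $z$ to the point $z'$ determined by
$$\begin{gathered}f'=x_i,\qquad y_i'=f,\\ Q(f,f',x_j,x_j';\alpha_i,\alpha_j)=Q(f,f',y_j,y_j';\alpha_i,\alpha_j)=0\quad(j\ne i),\\ J=p'h-\tfrac12\mu'\partial_{f'}h,\qquad J'=ph-\tfrac12\mu\,\partial_fh.\end{gathered}\tag{2.11}$$
Here $h=h_{\alpha_i}(f,f')$, $J=\sum_j\theta_jR_{\alpha_j}(f;x_j,y_j)$, and $J'$ is the same sum in the primed variables.

**Proposition 2.3.** *Suppose that $\theta_1,\dots,\theta_n\notin\mathbb Z$. Then the $T_i$ are birational and commute with each other. They are symmetries of the Schlesinger system (2.6).*

*Proof.* We first prove birationality. Take
$$f,\quad f',\quad y_i,\quad x_i',\quad (x_j,y_j)_{j\ne i}$$
as free coordinates on a space $Y=\mathbb C^{2n+2}$. Equations (2.11) express both $z$ and $z'$ rationally in them, and so define maps $\pi,\pi'$ from $Y$. By (1.4) and the antisymmetry of $R$,
$$J=\frac{\theta_ih}{f'-y_i}+W,\qquad J'=\frac{(\theta_i-1)h}{x_i'-f}+W',\tag{2.12}$$
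where $W$ and $W'$ involve neither $y_i$ nor $x_i'$.

Hence $p$ is a nonconstant Möbius function of $x_i'$, and $p'$ is a nonconstant Möbius function of $y_i$. The maps $x_j\mapsto x_j'$ and $y_j\mapsto y_j'$ are invertible when $h\ne0$. Thus $\pi$ and $\pi'$ are birational, and so is $T_i=\pi'\pi^{-1}$.

Next we compare $T_iT_jz$ and $T_jT_iz$. They have the same exponents. They also have the same $f$-component, namely the solution $w$ of $Q(f,x_i,x_j,w;\alpha_i,\alpha_j)=0$. By consistency around the cube with initial values $f,x_i,x_j,v$, the two compositions of the maps (2.8) coincide. Proposition 2.2 then shows that the two points give the same equation (2.3). Its residues determine the remaining coordinates, so $T_iT_j=T_jT_i$.

Finally, let $z$ solve (2.6). Place $z$ and $z'=T_iz$ at adjacent vertices $l$ and $l'$. Equation (2.6) transports each residue by a Möbius vector field. Under $\partial_j$, the roots of $S_m$ move with velocity $r_{\alpha_j-\alpha_m}S_j$ if $m\ne j$, and with velocity $\sum_{m'\ne j}r_{\alpha_j-\alpha_{m'}}S_{m'}$ if $m=j$.

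It follows that $\partial_jf=\rho_j(l)$. For $j\ne i$, Lemma 2.1(i) gives $\partial_jf'=\rho_j(l')$. The same lemma and the last equation of (2.11) give
$$\partial_if'=(r_{\alpha_i}S_0)(f')-\sum_{m\ne0,i}\rho_m(l')=J'-\sum_{m\ne0,i}\rho_m(l')=\rho_i(l').$$

Let $v$ solve (2.3) and (2.5). Differentiate (2.8) with respect to $\alpha_j$ and compare the result with (2.9). This yields $\partial_jv'=-A_{l'}^{(j)}(v')$. By Proposition 2.2 we also have $\partial_\lambda v'=A_{l'}(v')$. These two equations thus have a one-parameter family of common solutions. They are therefore compatible, and $z'$ solves (2.6). ∎

## 3. Derivation of the lattice equations and constraints

### 3.1. The general constraint

We say that a point is *very general* if it lies outside a certain countable union of proper analytic subsets. For $l\in\mathbb Z^n$, put
$$z_l=T_1^{l_1}\cdots T_n^{l_n}z,$$
with the exponents updated at each step. Let $f_l$ and $p_l$ be the first two components of $z_l$.

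**Theorem 3.1.** *Let $Q$ be any of the polynomials Q1–Q4. Let $\mu\in\mathbb C$ and $\theta_1,\dots,\theta_n\in\mathbb C\setminus\mathbb Z$.*

(i) *For very general $z\in\mathbb C^{2n+2}$, the pair $(f,p)$ is a regular solution of (1.1) and (1.6).*

(ii) *Conversely, every regular solution of (1.1) and (1.6) is obtained in this way from its initial data $z=(f_0,p_0,(f_{e_i},f_{-e_i})_{i})$. The associated equations $\partial_\lambda v=A_l(v)$ are Schlesinger transforms of each other.*

(iii) *If $z$ depends on $\alpha_1,\dots,\alpha_n$ as a solution of (2.6), and its orbit is regular, then every $z_l$ solves (2.6), and $\partial_jf_l=\rho_j(l)$.*

*Proof.* By Proposition 2.3, the map $z\mapsto z_l$ is birational and independent of the path from $0$ to $l$. Each condition of definedness or regularity therefore excludes a proper algebraic subset of the initial data, and there are countably many such conditions.

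The first line of (2.11) shows that the $x_i$- and $y_i$-components of $z_l$ are $f_{l+e_i}$ and $f_{l-e_i}$. The second line is then (1.1), and the third is (1.6). This proves (i).

A regular solution satisfies (2.11) on every edge. By Lemma 2.1 and (2.12), these equations determine the data at either end of the edge from the data at the other end, with no vanishing denominator. Together with Proposition 2.2, this gives (ii). Statement (iii) follows from the last part of the proof of Proposition 2.3. ∎

In particular, the $f_l$ in (iii) are continuously invariant solutions in the sense of [23].

### 3.2. A constraint on the odd sublattice

The constraint (1.7) involves no auxiliary function and has the same stencil as (1.2).

**Theorem 3.2.** *Let $\theta_1,\dots,\theta_n\notin\mathbb Z$. A regular solution of (1.1) satisfies (1.7) if and only if it satisfies (1.6) with $\mu=0$ and with a function $p$ that vanishes at all even vertices. For very general initial values $(f_0,f_{\pm e_1},\dots,f_{\pm e_n})\in\mathbb C^{2n+1}$, there is exactly one such solution.*

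At even vertices we then have $S_0^l=0$. So these solutions correspond to the Schlesinger system with $n$ poles, together with a free choice of the point $f_0$.

*Proof.* If $S_0^{l'}=0$ for all even $l'$, then (1.6) at odd $l$ is precisely (1.7). This gives one implication.

For the other, assume (1.7), and put $\mu=0$ and $p=0$ at even vertices. For each odd $l$, choose $p_l$ so that $E_{l+e_1,l}=0$. Consider a square with the corner $a=f_l$. The opposite corner is also odd, so summing Lemma 2.1(ii) over $m$ gives
$$Q_bJ_b+Q_cJ_c+Q_\alpha+Q_\beta=0.$$
Subtracting Lemma 2.1(iii) for $S=S_0^l$, where $\mu_l=1$, we find
$$Q_bE_{b,l}+Q_cE_{c,l}=0.$$
Since $n\ge2$, any two neighbours of $l$ are linked by a chain of such squares. Hence $E_{l',l}=0$ for all neighbours $l'$ of $l$.

It remains to prove existence, as uniqueness follows from Theorem 3.1(ii). Among regular data, let $X_0=\{p=0\}$ at an even vertex and $X_1=\{J=0\}$ at an odd vertex.

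In (2.12), the functions $W$ and $W'$ are nonconstant, because they have poles at $x_j=y_j$ for $j\ne i$. Thus $J=0$ can be solved rationally for any one $x_i$ or $y_i$, and $X_1$ is irreducible.

On an edge leaving an even vertex, (2.11) shows that $p=0$ if and only if $J'=0$. By (2.12), the maps $\pi$ and $\pi'$ send the hypersurface $\{J'=0\}\subset Y$ birationally onto $X_0$ and $X_1$. Their inverses are defined at general points of $X_0$ and $X_1$. The same argument applies to an edge in a negative direction.

The maps $T_i^{\pm1}$ therefore exchange $X_0$ and $X_1$ birationally, and they commute there by continuity. The proof of Theorem 3.1(i) now applies to $X_0$. ∎

For the cross-ratio equation, (1.2) reads $\sum_i\alpha_i\rho_i(l)=\kappa f_l$. The following proposition shows that nothing of this form can be imposed on Q4 at all vertices. It reflects the lack of continuous point symmetries of Q4 [20, 22].

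**Proposition 3.3.** *Let $c_i\in\mathbb C$, and let $P_l$ be polynomials of degree at most two. Suppose that*
$$\sum_ic_i\rho_i(l)=P_l(f_l)\qquad(l\in\mathbb Z^n)$$
*holds on a family of regular solutions of Q4. Suppose also that, for all $i\neq j$, the values $(f_0,f_{e_i},f_{e_j})$ in this family are Zariski dense in $\mathbb C^3$. Then all $c_i$ vanish.*

*Proof.* By Lemma 2.1(ii), the polynomial
$$\sum_{z=a,b,c,d}\big(P_z(z)\partial_z-\tfrac12P_z'(z)\big)Q+c_iQ_\alpha+c_jQ_\beta\tag{3.1}$$
vanishes on the irreducible hypersurface $Q=0$. It is affine in each variable, so it equals $\nu Q$ for a constant $\nu$.

Consider the commuting involutions
$$F\mapsto F(-a,-b,-c,-d),\qquad F\mapsto k^2abcd\,F\big(\tfrac1{ka},\tfrac1{kb},\tfrac1{kc},\tfrac1{kd}\big).$$
They fix $Q$, $Q_\alpha$ and $Q_\beta$. On the operators in (3.1), they act by transforming the vector fields $P_z\partial_z$. No nonzero Möbius vector field is invariant under both. Averaging over the group that they generate therefore gives
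$$c_iQ_\alpha+c_jQ_\beta=\nu Q.$$

Put $\alpha=\alpha_i$ and $\beta=\alpha_j$. The coefficients of $ab$, $ac$ and $ad$ give
$$c_is'(\alpha)=\nu s(\alpha),\qquad c_js'(\beta)=\nu s(\beta),\qquad(c_i-c_j)s'(\alpha-\beta)=\nu s(\alpha-\beta).$$
The constant term then gives $3\nu\sigma=\nu\sigma$, so $\nu=0$.

The zeros of $\operatorname{sn}'$ form the set $K+\Lambda$. At most one of $\alpha,\beta,\alpha-\beta$ lies in this set, since otherwise the third would lie in $\Lambda$. Hence two of $c_i,c_j,c_i-c_j$ vanish, and $c_i=c_j=0$. ∎

### 3.3. Restriction to the cross-ratio equation

For $\mathrm{Q1}_0$ we have $r_\alpha=\alpha^{-1}\mathrm{id}$. Equation (2.3) is then Fuchsian on the Riemann sphere, with singular points $0,\alpha_1,\dots,\alpha_n,\infty$. Put $N_l=\sum_{i=0}^nS_i^l$.

**Proposition 3.4.** *A regular solution of the cross-ratio equations satisfies (1.6), for some $\mu$ and $p$, if and only if there is a polynomial $N$ of degree at most two such that*
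$$\sum_{i=1}^nS_i^l(f_l)=N(f_l)\qquad(l\in\mathbb Z^n).\tag{3.2}$$
*In that case one may take $N=N_l$, which is independent of $l$.*

*Proof.* Identity (2.10) holds for arbitrary $p_l$ and $\mu_l$. Letting $\lambda\to\infty$ in it, so that $v'\to v$, we obtain
$$(f-f')(N_{l'}-N_l)=\frac{\alpha_i}{f-f'}\big((v-f)^2E_{l',l}-(v-f')^2E_{l,l'}\big)+(1-\mu_l-\mu_{l'})(v-f)(v-f').$$
The three quadratic polynomials on the right are linearly independent. So $N_l$ is independent of $l$ exactly when (1.6) holds and $\mu_l+\mu_{l'}=1$.

For a given $N$, one can choose $p_l,\mu_l$ with $N_l=N$ exactly when $N-\sum_{i\ge1}S_i^l$ vanishes at $f_l$. This is (3.2). ∎

If $N$ has nonzero discriminant, a Möbius transformation brings it to $\kappa v$, and (3.2) becomes (1.2). For $n=3$ there are five singular points, and the isomonodromic deformation is the Garnier system in two variables [11]. The notation of [12] corresponds to
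$$(\alpha_1,\alpha_2,\alpha_3)=\Big(\frac1{1-t_1},\frac1{1-t_2},1\Big),\qquad\theta_3=\kappa_0,\qquad\mu=1-\kappa_1,\qquad\kappa=\kappa_\infty.$$
The derivation of the hexagonal equations in [12] is thus the case $\mathrm{Q1}_0$, $n=3$ of Theorem 3.1(i), stated in terms of the Fuchsian system.

### 3.4. Discrete power functions

The discrete power function has $\theta_1=\dots=\theta_n=0$. In this case $\rho_i(l)$ vanishes for $l_i=0$, so (1.1) and (1.6) close on the orthant $\mathbb Z_{\ge0}^n$. Regularity now refers only to values in the orthant.

**Theorem 3.5.** *Let $Q$ be any of Q1–Q4, and let all $\theta_i$ vanish. For very general*
$$(\alpha_1,\dots,\alpha_n,\ \mu,\ f_0,\ p_0,\ f_{e_1},\dots,f_{e_n}),$$
*equations (1.1) and (1.6) have a unique regular solution on $\mathbb Z_{\ge0}^n$. Every equation $\partial_\lambda v=A_l(v)$ is gauge equivalent to*
$$\partial_\lambda v=p_0\,h_\lambda(v,f_0)-\tfrac12\mu\,\partial_{f_0}h_\lambda(v,f_0),\tag{3.3}$$
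*which has only one pole modulo $\Lambda$.*

*Proof.* By (2.12), a forward step $T_i$ from $l$ requires only $\theta_i-l_i-1\ne0$, which holds on the orthant. At a vertex with $l_j=0$, the coordinate $y_j$ has coefficient zero in $J$. It affects only $y_j$ at other vertices with $l_j=0$. The stated initial data therefore determine a regular solution uniquely.

To prove existence, replace every $\alpha_i$ by $\varepsilon\alpha_i$. Then $\varepsilon^{-1}Q$ and $\varepsilon h$ are holomorphic at $\varepsilon=0$, where they become the polynomials of $\mathrm{Q1}_0$. These rescalings do not change (2.11).

For $\mathrm{Q1}_0$, the function
$$f_l=\sum_il_i\sqrt{\alpha_i}$$
is a regular solution of (1.1) and (1.2) on $\mathbb Z^n$, with $\theta_i=0$ and $\kappa=\frac12$. By Proposition 3.4 it satisfies (1.6). No denominator vanishes in any forward step along this solution.

Hence each finite composition of forward steps is holomorphic in $(\varepsilon,\alpha,\theta,\mu,z)$ near the corresponding point, and its data are regular there. Compositions with the same endpoint agree for $\varepsilon\ne0$ and nonintegral $\theta_i$. They therefore agree identically.

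Their restrictions to $\theta=0$ are thus well-defined meromorphic functions, and each regularity condition fails only on a proper analytic subset. This proves existence. The last assertion follows from Proposition 2.2, because $S_i^0=0$ for $i\ge1$. ∎

For $\mathrm{Q1}_0$, a Möbius transformation gives $f_0=p_0=0$, and hence $\kappa=\mu$. For $n=3$, after reversing the third axis, we obtain the initial value problem of the hexagonal power function with exponent $2\mu$ [6, 12]. For Q4, equation (3.3) is a Fuchsian equation on a once-punctured torus.

## 4. Concluding remarks

We have extended the correspondence between the hexagonal power function equations and the Garnier system to all equations of type Q, in any dimension and in both directions. The values of $f$ are eigendirections of the residues. The Lax matrix of the lattice equation is a Schlesinger transformation exactly when (1.6) holds.

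Some questions are left open. We kept the elliptic modulus fixed and did not express $f$ through $\tau$-functions. Theorem 3.5 concerns very general complex data. We have not determined which real data give regular solutions, nor whether those solutions have a geometric meaning comparable to circle patterns.

## Appendix A. Identities for the consistent system of type Q

We use one property of (1.3) from [2, 3], its *consistency around the cube*. Attach a parameter to each of the three directions of a cube, and give generic values at one vertex and its three neighbours. The three faces at that vertex determine three more values. The other three faces then all give the same value at the last vertex.

The identities below are rational. It suffices to prove them for generic values, and they then hold wherever the denominators are nonzero.

### A.1. One square

From (1.3) we read off
$$Q(a,b,c,d;\alpha,\beta)=Q(b,a,d,c;\alpha,\beta)=-Q(a,c,b,d;\beta,\alpha)=Q(a,b,d,c;\alpha,\alpha-\beta).\tag{A.1}$$
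We also have
$$\begin{aligned}Q_cQ_d-QQ_{cd}&=\sigma h_\alpha(a,b),\\ Q_bQ_d-QQ_{bd}&=-\sigma h_\beta(a,c),\\ Q_bQ_c-QQ_{bc}&=-\sigma h_{\alpha-\beta}(a,d).\end{aligned}\tag{A.2}$$
To see this for Q4, put $\gamma=\alpha-\beta$. The left side of the first identity is
$$s(\beta)s(\gamma)(a^2+b^2)+\big(s(\beta)^2+s(\gamma)^2-s(\alpha)^2-k^2\sigma^2\big)ab-\sigma s(\alpha)(1+k^2a^2b^2).$$
By the addition theorem for $\operatorname{sn}$, the coefficient of $ab$ equals $-2s(\beta)s(\gamma)s'(\alpha)$, as required.

For Q1 and Q3 the calculation is the same, with $k=0$ and the constant $1$ replaced by $\delta$. For Q2, expansion gives $\beta\gamma\big((a-b)^2-2\alpha^2(a+b)+\alpha^4\big)$. The other two identities follow from (A.1).

These identities show that $Q$ is irreducible: a factorization would make the corresponding expression vanish for two variables in different factors. They also show that $Q_aQ_bQ_cQ_d\ne0$ on a regular solution.

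### A.2. Two adjacent squares

**Lemma A.1.** *Suppose that $Q(a,b,c,d;\alpha,\beta)=Q(a,\tilde b,c,\tilde d;\alpha,\beta)=0$. With the derivatives evaluated on the first square,*
$$R_\alpha(a;b,\tilde b)=R_{\alpha-\beta}(a;d,\tilde d),\tag{A.3}$$
$$Q_aR_\alpha(a;b,\tilde b)+Q_cR_\alpha(c;d,\tilde d)+Q_\alpha=0.\tag{A.4}$$

*Proof.* Fix $a$ and $c$. By (A.2), the Möbius map $b\mapsto d$ has derivative
$$-Q_b/Q_d=h_{\alpha-\beta}(a,d)/h_\alpha(a,b).$$
It therefore sends the vector field $h_\alpha(a,\cdot)$ to $h_{\alpha-\beta}(a,\cdot)$.

For a Möbius vector field $F$ and two points $x,y$, the quantity $F(x)/(x-y)-\frac12F'(x)$ is invariant under affine maps and under $x\mapsto1/x$. It is thus Möbius invariant, which proves (A.3).

For (A.4), note that $Q(u,x,y,w;\alpha,\alpha)=s(\alpha)(u-w)(x-y)$. The table gives
$$Q_\beta(u,x,y,u;\alpha,\alpha)=s(\alpha)(x-y)R_\alpha(u;x,y).$$
So the solution of $Q(u,x,y,w;\alpha,\alpha+\varepsilon)=0$ is
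$$w=u+\varepsilon R_\alpha(u;x,y)+O(\varepsilon^2).\tag{A.5}$$

Take the cube in which $a$ has the neighbours $\tilde b,b,c$, with parameters $\alpha,\alpha+\varepsilon,\beta$. Define $d(\varepsilon)$ by
$$Q(a,b,c,d(\varepsilon);\alpha+\varepsilon,\beta)=0.$$
By (A.5), the two faces with parameters $(\alpha,\alpha+\varepsilon)$ produce the values
$$a^*=a-\varepsilon R_\alpha(a;b,\tilde b)+O(\varepsilon^2),\qquad c^*=c-\varepsilon R_\alpha(c;d,\tilde d)+O(\varepsilon^2).$$
Consistency gives $Q(a^*,b,c^*,d(\varepsilon);\alpha,\beta)=0$. Subtracting the equation that defines $d(\varepsilon)$ and taking the coefficient of $\varepsilon$, we obtain (A.4). ∎

### A.3. Proof of Lemma 2.1

Statement (i) is (A.3) with $a=f_{l'}$ and $c=f_l$.

For (ii), write $R_m(z)$ for the factor $R_{\alpha_m}$ in $\rho_m(z)$. Suppose first that $m=i$, with $a=f_l$ and $b=f_{l+e_i}$. Equation (A.4) and its reflection give
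$$Q_aR_i(a)+Q_cR_i(c)=-Q_\alpha,\qquad Q_bR_i(b)+Q_dR_i(d)=Q_\alpha.$$
Multiply these by $\theta_i-l_i$ and $\theta_i-l_i-1$ respectively, and add. This gives (ii). The case $m=j$ is symmetric.

If $m\ne i,j$, consider the cube joining the square to its translate by $e_m$. Keep the translated square fixed. Vary $\alpha_m$ with velocity $1$ and $a$ with velocity $R_m(a)$, and determine $b,c,d$ from the side faces. By (A.4), each corner $z$ moves with velocity $R_m(z)$. By consistency, the equation on the original square continues to hold. Differentiating it gives $\sum_zQ_zR_m(z)=0$, which is (ii).

For (iii), apply (A.3) at the corner $c$ to rewrite (A.4) as
$$Q_aR_\alpha(a;b,w)+Q_cR_{\alpha-\beta}(c;b,w)+Q_\alpha=0,$$
where $w=\tilde b$ is arbitrary. By (A.1),
$$Q(a,b,c,d;\alpha,\beta)=Q(b,a,c,d;\alpha,\alpha-\beta).$$
Under this change of labels, $\partial_\alpha$ becomes $\partial_\alpha+\partial_\beta$, and the relation becomes
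$$Q_bR_\alpha(b;a,w)+Q_cR_\beta(c;a,w)+Q_\alpha+Q_\beta=0.$$
This is (iii) for $\mu=1$ and $p=1/(a-w)$. The general case follows by linearity.

It remains to prove (2.2). Take $n=2$, and regard the values of $f$ on the two axes as independent variables. Define derivations $D_1,D_2$ by
$$D_m\alpha_j=\delta_{mj},\qquad D_mf_l=\rho_m(l)\quad\text{on the axes}.$$
By (ii) and induction over the squares, $D_mf_l=\rho_m(l)$ for every $l$. Hence
$$[D_1,D_2]f_l=(\theta_1-l_1)(\theta_2-l_2)\,C_l,$$
where $C_l$ does not depend on $\theta_1,\theta_2$.

Apply $[D_1,D_2]$ to the equation on the square $0,e_1,e_2,e_1+e_2$, and put $\theta_1=\theta_2=1$. Only the term $Q_aC_0$ survives. So $C_0=0$, that is, $D_1\rho_2(0)=D_2\rho_1(0)$.

Write $S_m=S_m^0$ and $F_m=r_{\alpha_m}S_m$. By (i), the derivation $D_1$ moves both roots of $S_2$ along the vector field $r_{\alpha_1-\alpha_2}S_1$. Thus $D_1S_2=[S_2,r_{\alpha_1-\alpha_2}S_1]$, and
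$$D_1\rho_2(0)=\big(F_1F_2'+r_{\alpha_2}[S_2,r_{\alpha_1-\alpha_2}S_1]\big)(f_0).$$
Equating this with the same expression with $1$ and $2$ exchanged gives (2.2) for $S=S_1$ and $\tilde S=S_2$. Since $f_0$ and the four roots are arbitrary, (2.2) follows by bilinearity. ∎

## References

1. V. E. Adler, Bäcklund transformation for the Krichever–Novikov equation, *Int. Math. Res. Not.* (1998), 1–4.
2. V. E. Adler, A. I. Bobenko, Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Comm. Math. Phys.* 233 (2003), 513–543.
3. V. E. Adler, A. I. Bobenko, Yu. B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, arXiv:0705.1663.
4. V. E. Adler, Yu. B. Suris, Q4: integrable master equation related to an elliptic curve, arXiv:nlin/0309030.
5. S. I. Agafonov, A. I. Bobenko, Discrete $Z^\gamma$ and Painlevé equations, arXiv:solv-int/9909002.
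6. S. I. Agafonov, A. I. Bobenko, Hexagonal circle patterns with constant intersection angles and discrete Painlevé and Riccati equations, arXiv:math/0301282.
7. A. I. Bobenko, T. Hoffmann, Hexagonal circle patterns and integrable systems: patterns with constant angles, *Duke Math. J.* 116 (2003), 525–566.
8. A. I. Bobenko, C. Mercat, Yu. B. Suris, Linear and nonlinear theories of discrete analytic functions. Integrable structure and isomonodromic Green's function, arXiv:math/0402097.
9. A. I. Bobenko, Yu. B. Suris, *Discrete Differential Geometry: Integrable Structure*, Amer. Math. Soc., 2008.
10. M. Hay, P. Howes, N. Nakazono, Y. Shi, A systematic approach to reductions of type-Q ABS equations, arXiv:1307.3390.
11. K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.
12. N. Joshi, K. Kajiwara, T. Masuda, N. Nakazono, Discrete power functions on a hexagonal lattice I: derivation of defining equations from the symmetry of the Garnier system in two variables, arXiv:1908.10060.
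13. D. Korotkin, Isomonodromic deformations in genus zero and one: algebrogeometric solutions and Schlesinger transformations, arXiv:math-ph/0003016.
14. D. Korotkin, N. Manojlović, H. Samtleben, Schlesinger transformations for elliptic isomonodromic deformations, arXiv:solv-int/9910010.
15. N. Nakazono, Special solutions to five autonomous integrable partial difference equations via the third and sixth Painlevé equations and the Garnier system in two variables, arXiv:2603.01087.
16. F. W. Nijhoff, Lax pair for the Adler (lattice Krichever–Novikov) system, arXiv:nlin/0110027.
17. F. W. Nijhoff, N. Delice, On elliptic Lax pairs and isomonodromic deformation systems for elliptic lattice equations, arXiv:1605.00829.
18. F. W. Nijhoff, A. Ramani, B. Grammaticos, Y. Ohta, On discrete Painlevé equations associated with the lattice KdV systems and the Painlevé VI equation, *Stud. Appl. Math.* 106 (2001), 261–314.
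19. F. W. Nijhoff, A. J. Walker, The discrete and continuous Painlevé VI hierarchy and the Garnier systems, arXiv:nlin/0001054.
20. O. G. Rasin, P. E. Hydon, Symmetries of integrable difference equations on the quad-graph, *Stud. Appl. Math.* 119 (2007), 253–269.
21. K. Takasaki, Gaudin model, KZ equation and an isomonodromic problem on the torus, *Lett. Math. Phys.* 44 (1998), 143–156.
22. A. Tongas, D. Tsoubelis, P. Xenitidis, Affine linear and $D_4$ symmetric lattice equations: symmetry analysis and reductions, arXiv:0707.3730.
23. D. Tsoubelis, P. Xenitidis, Continuous symmetric reductions of the Adler–Bobenko–Suris equations, arXiv:0902.0693.
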